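\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\stmt}[1]{\medskip\noindent #1:\ }
\begin{document}

\title{Functions of Cocycles and Wu Structures of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preview}

This paper determines which mod 2 characteristic classes can be described by functions on the cocycles of a triangulated manifold, and constructs the description whenever there is one. The model is the theorem of Brumfiel and Morgan [4] that Pin$^-$ structures, which trivialize the Wu class $v_2$, are equivalent to certain $\Z/4$-valued quadratic functions of cocycles. We begin by extending it to all Wu classes. Let $(X,Y)$ be a compact triangulated\footnote{Triangulations are ordered. Coefficients are $\Z/2$ unless others are shown. All statements labelled Claim or Result are proved in the paper.} $n$-manifold and its boundary, or more generally an $n$-dimensional Poincar\'e pair. Write $\int$ for evaluation on the fundamental cycle, and $2$ for the inclusion $\Z/2\to\Z/4$.

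\stmt{CLAIM 1.1} For every $0\le k\le n$, equivalence classes of trivializations of the Wu class $v_{k+1}$ on $X$ are in natural bijection with functions
$$Q\colon Z^{n-k}(X,Y)\to\Z/4$$
such that
$$Q(p+q)=Q(p)+Q(q)+2\int p\cup_{n-2k}q$$
and
$$Q(dc)=2\int Sq^{k+1}c=2\int \bigl(c\cup_{n-2k-2}c+c\cup_{n-2k-1}dc\bigr).$$

The case $k=1$ is the theorem of [4]. Its validity for Poincar\'e spaces is indicated there, although the proof uses transversality and Pin bordism. When $n=2k$ the function $Q$ is defined on cohomology, and one obtains the quadratic functions of Browder [1] and Brown [2]. For $k=2$, Kobayashi [10] constructs such a function on a closed, barycentrically subdivided manifold from a chain whose boundary is dual to $v_3=w_1w_2$. Freed [5] and Monnier [12] integrate classes in two stage cohomology theories over Spin manifolds and over oriented Wu manifolds, the latter for use in dimension $4\ell+3$ with the class $v_{2\ell+2}$. We know of no earlier treatment of general $n$ and $k$.

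The restriction to a single Steenrod square can also be removed. Let $\theta$ be a sum of monomials $Sq^{j_1}\cdots Sq^{j_r}$ of degree $k+1$. It has a generalized Wu class $v_\theta$, which satisfies $\int\theta x=\int v_\theta x$. In \S2.2 we make $\theta$ act on cochains, and we write down an operation $u_\theta$ with $du_\theta(p,q)=\theta(p+q)+\theta p+\theta q$ on cocycles. Given $a\in Z^{k+1}(X)$, a {\em $\theta$-function twisted by $a$} is a function $Q\colon Z^{n-k}(X,Y)\to \Z/4$ such that
\begin{equation}
Q(p+q)=Q(p)+Q(q)+2\int u_\theta(p,q),\qquad Q(dc)=2\int(\theta c+a\cup c).
\end{equation}
When no twist is mentioned, $a=0$.

\stmt{CLAIM 1.2} For every $\theta$ and $a$, the $\theta$-functions twisted by $a$ are in natural, $H^k(X)$-equivariant bijection with equivalence classes of trivializations of $v_\theta+a$.

Claim 1.1 is the case $\theta=Sq^{k+1}$, $a=0$. Any two nonempty $H^k(X)$-torsors are isomorphic, so the force of these statements lies in the word natural.

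\stmt{CLAIM 1.3} The bijections commute with change of triangulation, restriction to codimension zero submanifolds, product with an interval, and passage to the boundary. Suppose that $\theta\neq 0$ in the Steenrod algebra and that $a=0$. Then the families of equivariant bijections, defined for all compact smooth manifolds and commuting with codimension zero embeddings and products with an interval, form a torsor over $H^k(BO)$.

This ambiguity is already present in the notion of a trivialization, because $H^k(BO)$ acts by automorphisms on the fibration over $BO$ that kills $v_\theta$. For $k=1$ there are two families, interchanged by $Q\mapsto -Q$. That is the sign which is fixed in [4] by a choice on $\R P^2$.

Next, all of these functions can be written down.

\stmt{CLAIM 1.4} Let $(X,Y)$ be any finite ordered simplicial pair with a relative mod 2 cycle of dimension $n$, and totally order its simplices. An explicit recursion gives a relative $(n-k-1)$-cycle $V_\theta$ and a function $q_\theta\colon Z^{n-k}(X,Y)\to\Z/4$ such that
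$$Q(p)=q_\theta(p)+2\langle p,e\rangle$$
defines a bijection from relative chains $e$ with $\partial e=V_\theta$, modulo boundaries, to $\theta$-functions. The coefficient of a simplex in $V_\theta$ depends only on its star. For a Poincar\'e pair, $V_\theta$ is dual to $v_\theta$.

For $k=1$, formulas of this kind are provided by the Grassmann integral of Gu and Wen, as developed by Gaiotto and Kapustin [6], Kobayashi [9] and Tata [17]. For $k=2$ there is the formula of [10]. We do not assert that our cycles coincide with theirs. The classical local formula for Stiefel--Whitney cycles is in [7], and a geometric construction of Steenrod operations on homology is in [8].

One would like the same kind of description for every mod 2 characteristic class. That is false, and the classes $v_\theta$ are exactly the ones for which it is true. Let $0\le k<n$ and $\xi\in H^{k+1}(BO)$. A {\em cochain description} of $\xi$ in dimension $n$ is a pair of natural operations $\beta\colon Z^{n-k}\times Z^{n-k}\to C^n$ and $\gamma\colon C^{n-k-1}\to C^n$ with the following property. On a closed smooth $n$-manifold $M$, with any ordered smooth triangulation, the equations
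\begin{equation}
Q(p+q)=Q(p)+Q(q)+2\int\beta(p,q),\qquad Q(dc)=2\int\gamma(c)
\end{equation}
have a $\Z/4$-valued solution if and only if $\xi(M)=0$. Write $\xi\equiv\xi'$ if the two classes agree on all closed smooth $n$-manifolds. For $n\ge 2k+2$ this just means $\xi=\xi'$, by [3].

\stmt{CLAIM 1.5} For every $n>k\geq 0$ the following are equivalent.
\begin{itemize}
\item[(a)] $\xi\equiv v_\theta$ for some $\theta$ of degree $k+1$.
\item[(b)] $\xi$ has a cochain description in dimension $n$.
\item[(c)] If $M'\to M$ is a map of odd degree between closed smooth $n$-manifolds and $\xi(M')=0$, then $\xi(M)=0$.
\end{itemize}
There is a description with $\beta$ bilinear if and only if $\xi\equiv0$ or $\xi\equiv v_{k+1}$.

Thus the Wu classes are the only nonzero classes described by quadratic functions, and Pin$^+$ structures have no cochain description in any dimension $n\ge2$. If auxiliary cocycles are allowed, however, the twisted form of Claim 1.2 reaches every mod 2 characteristic class of smooth manifolds.

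\subsection{Organization of the Paper}

Chapter 2 sets up the cochain operations. Chapter 3 proves Claim 1.2. It combines the simplicial Postnikov towers and the cochain suspension of [4] with Brown's idea [2] of choosing a character of a stable homotopy group that is nonzero on one distinguished element. Our towers are fibered over the classifying space, and the character is chosen for all dimensions at once. No transversality is used. Chapter 4 proves Claim 1.3.

Chapter 5 proves Claim 1.4 by linear algebra. It may be viewed as an explicit version, for chain complexes with a basis, of the algebra behind the Wu classes of Ranicki [13] and the chain bundles of Weiss [19]. Chapter 6 proves Claim 1.5. Chapter 7 treats Pin$^+$ structures and the remaining characteristic classes.

\subsection{Simplicial Sets and Cochains}

We work with simplicial sets and normalized cochains. An ordered simplicial complex is regarded as a simplicial set, and natural means natural for simplicial maps. Throughout, $m=n-k$.

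Steenrod's product $x\cup_i y$, [16], has on an $r$-simplex the value $\sum x(F)y(F')$. The sum is over $0\le j_0<\dots<j_i\le r$. The intervals $[0,j_0],[j_0,j_1],\dots,[j_i,r]$ are placed alternately in the faces $F$ and $F'$, and terms of the wrong dimension are omitted. We put $\cup_i=0$ for $i<0$. For all $i$,
\begin{equation}
d(x\cup_i y)=dx\cup_i y+x\cup_i dy+x\cup_{i-1}y+y\cup_{i-1}x.
\end{equation}
For a cochain $c$ of degree $r$ put $Sq^jc=c\cup_{r-j}c+c\cup_{r-j+1}dc$. Then $dSq^jc=Sq^jdc$, by (1.3).

Let $K_m$ be the model of $K(\Z/2,m)$ whose $r$-simplices are $Z^m(\Delta^r)$, with fundamental cocycle $\iota$. The simplicial set $C^m(\Delta^\bullet)$ is contractible, and $d\colon C^m(\Delta^\bullet)\to K_{m+1}$ is a principal fibration with fiber $K_m$. Natural operations on $m$-cocycles and on $m$-cochains are the same as cochains on $K_m$ and on $C^m(\Delta^\bullet)$, respectively.

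\section{Stable Cochain Operations}

\subsection{Suspension}

Let $I=\Delta^1$, and let $\epsilon$ be the $0$-cochain on $I$ with values $0$ and $1$ at the vertices $0$ and $1$. Define
$$\sigma\colon C^r(X,Y)\to C^{r+1}((X,Y)\times(I,\partial I)),\qquad \sigma c=c\cup d\epsilon ,$$
where both factors are pulled back to $X\times I$. Then $d\sigma=\sigma d$, $\sigma(a\cup c)=a\cup\sigma c$, and $\langle\sigma c,z\times I\rangle=\langle c,z\rangle$. Moreover, for all $i$,
\begin{equation}
\sigma x\cup_{i+1}\sigma y=\sigma(x\cup_i y).
\end{equation}
This is the mod 2 form of formula (4.1) of [4], and we include the verification. The cochain $\sigma c$ vanishes on a simplex unless the last vertex, and no other, lies over $1$. In a nonzero term on the left, evaluated on an $r$-simplex, both $F$ and $F'$ have this form. One of them ends in $j_{i+1}$, so this vertex lies over $1$. The other contains both $j_{i+1}$ and $r$, so $j_{i+1}=r$. If $i=-1$, then $F'$ is a vertex and the term vanishes. If $i\ge0$, one face contains $[j_i,r]$, so $r-1$ lies over $0$. Deleting the vertex $r$ now gives exactly the terms of $x\cup_iy$ on $[0,r-1]$.

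It follows that $\sigma Sq^j=Sq^j\sigma$ on all cochains.

\subsection{The Operations $\theta$ and $u_\theta$}

Fix an expression of $\theta$ as a sum of monomials in the $Sq^j$ with $j>0$, and let it act on cochains by composing and adding the operations of \S1.3. Then $\theta(0)=0$, and $\theta$ commutes with $d$ and $\sigma$.

For cocycles $p,q$ of degree $r$ put $u_{Sq^j}(p,q)=p\cup_{r-j+1}q$. For a monomial $\theta\theta'$ with $\theta=Sq^j$, define recursively
\begin{equation}
u_{\theta\theta'}(p,q)=u_\theta(\theta'p,\theta'q)+\theta\bigl(u_{\theta'}(p,q)\bigr)+u_\theta\bigl(\theta'p+\theta'q,\ du_{\theta'}(p,q)\bigr).
\end{equation}
For a sum of monomials, add the corresponding operations. Then
\begin{equation}
\begin{gathered}
du_\theta(p,q)=\theta(p+q)+\theta p+\theta q,\\
u_\theta(p,0)=u_\theta(0,q)=0,\qquad \sigma u_\theta(p,q)=u_\theta(\sigma p,\sigma q).
\end{gathered}
\end{equation}
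For a single square these identities follow from (1.3) and (2.1). For $\theta\theta'$, the first is obtained by applying $\theta$ to $\theta'(p+q)=(\theta'p+\theta'q)+du_{\theta'}(p,q)$ and expanding twice. The other two are immediate by induction.

\subsection{$\theta$-Functions as Linear Functions}

Until the end of Chapter 4 we embed $\Z/4$ in $\R/\Z$, so that the factor $2$ in (1.1) becomes $1/2$. Any $\R/\Z$-valued solution of (1.1) has values in $\Z/4$, since $Q(0)=0$ and $2Q(p)=(1/2)\int u_\theta(p,p)$.

An {\em $a$-pair} on $(X,Y)$ is a pair $(w,p)\in C^n(X,Y)\times Z^m(X,Y)$ with $dw=\theta p+a\cup p$. By (2.3), $a$-pairs can be added and suspended by the rules
$$(w,p)+(w',p')=(w+w'+u_\theta(p,p'),\ p+p'),\qquad \sigma(w,p)=(\sigma w,\sigma p).$$
The pair $(0,0)$ is a two-sided unit, and $\sigma$ preserves sums. We will not need associativity.

Suppose that $H^{n+1}(X,Y)=0$, so that each $p$ occurs in some $a$-pair. Let $\int$ be evaluation on a relative cycle representing a class $[X]\in H_n(X,Y)$. As in [4], the formula
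\begin{equation}
L(w,p)=Q(p)+(1/2)\int w
\end{equation}
gives a bijection between $\theta$-functions twisted by $a$ and $\R/\Z$-valued functions $L$ of $a$-pairs that satisfy
\begin{equation}
\begin{gathered}
L(s+s')=L(s)+L(s'),\qquad L(\theta c+a\cup c,\ dc)=0,\\
L(w,0)=(1/2)\langle w,[X]\rangle .
\end{gathered}
\end{equation}
Indeed, the first and third conditions show that $L(w,p)-(1/2)\int w$ is independent of $w$. The first and second then become (1.1). Note that (2.5) involves only the class $[X]$, and not the cycle.

\section{The Function of a Trivialization}

\subsection{Poincar\'e Pairs and Wu Classes}

Let $B$ be a connected simplicial set with a stable spherical fibration $\nu$. One may take the singular complex of $BO$ for smooth manifolds, and that of $BG$ in general. For a pair $(X,Y)$ with a simplicial map $f\colon X\to B$, put
$$\Omega_n(X,Y)=\pi_n(X^\nu/Y^\nu),$$
where $X^\nu$ is the Thom spectrum of $f^*\nu$, with Thom class $U$ in degree $0$. This is a homology theory on pairs over $B$. The Hurewicz map and the Thom isomorphism send $\rho\in\Omega_n(X,Y)$ to a class $[\rho]\in H_n(X,Y)$. If $(X,Y)$ is $(j-1)$-connected, then $\Omega_i(X,Y)=0$ for $i<j$ and $\Omega_j(X,Y)=H_j(X,Y;\Z^\nu)$. Here $\Z^\nu$ is the orientation system of $\nu$.

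Define $v_\theta\in H^{k+1}(B)$ by $v_\theta U=\chi(\theta)U$, where $\chi$ is the conjugation of the Steenrod algebra. Operations of positive degree vanish on spherical classes. Hence, for $x\in H^*(X,Y)$ and $y\in H^*(X^\nu)$,
$$\langle Sq(x)\,y,\rho\rangle=\langle Sq(x\,Sq^{-1}y),\rho\rangle=\langle x\,\chi(Sq)y,\rho\rangle.$$
Iterating gives the Wu formula
\begin{equation}
\langle\theta x,[\rho]\rangle=\langle f^*v_\theta\cup x,[\rho]\rangle ,
\end{equation}
for every pair over $B$ and every $\rho$.

By a {\em Poincar\'e pair} we mean data $(X,Y,f,\rho)$ for which the cup product and $[X]=[\rho]$ give perfect pairings $H^j(X)\times H^{n-j}(X,Y)\to\Z/2$ of finite dimensional vector spaces, for all $j$. A compact manifold provides such data through its normal bundle and collapse map. A Poincar\'e pair in the usual sense provides them through its Spivak fibration [15]. We choose a cycle representing $[X]$. For an $n$-dimensional complex there is only one.

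Fix a cocycle $v$ on $B$ representing $v_\theta$. The set of equivalence classes of trivializations of $v_\theta+a$ is
$$W_a(X)=\{b\in C^k(X)\mid db=f^*v+a\}\ /\ dC^{k-1}(X).$$
For $a=0$ this is the set of vertical homotopy classes of lifts of $f$ to the principal $K_k$-fibration induced by $v$.

We will use the following observation twice.

\stmt{RESULT 3.1} Let $Z$ be a connected space over $B$. Let $Z'\to Z$ be the principal $K_j$-fibration induced by a cocycle $\alpha$ of degree $j+1\geq 2$, regarded as a pair by means of the mapping cylinder. Then $\Omega_i(Z,Z')=0$ for $i\le j$, and $\Omega_{j+1}(Z,Z')=\Z/2$. The generator comes from a single fiber, and it is detected by the canonical lift of $\alpha$ to $H^{j+1}(Z,Z')$.

Indeed, the pair is $j$-connected, and the relative Serre spectral sequence gives $H_{j+1}(Z,Z';\Z^\nu)=H_0(Z;H_j(K_j;\Z)\otimes\Z^\nu)=\Z/2$. On a fiber, the lift of $\alpha$ is the suspension of the fundamental class of $K_j$.

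\subsection{Two Stage Towers over $B$}

Let $E_m\to B\times K_m$ be the principal $K_n$-fibration induced by the cocycle
$$\alpha=\theta\iota+v\cup\iota,\qquad n=m+k.$$
An $r$-simplex of $E_m$ is an $r$-simplex $x$ of $B$ together with an $x^*v$-pair on $\Delta^r$. The zero pair embeds $B$ in $E_m$. Maps $s\colon (X,Y)\to(E_m,B)$ over $B$ are precisely the $f^*v$-pairs on $(X,Y)$.

Addition and suspension of pairs define maps over $B$,
$$\mu\colon E_m\times_BE_m\to E_m,\qquad \sigma\colon (E_m,B)\times(I,\partial I)\to(E_{m+1},B).$$
Put $\Pi_m=\Omega_{m+k}(E_m,B)$. The rule $x\mapsto\sigma_*(x\times[I])$ maps $\Pi_m$ to $\Pi_{m+1}$, and we set
$$\Pi=\mathop{\rm colim}_m\Pi_m.$$
An $f^*v$-pair $s$ and a class $\rho\in\Omega_n(X,Y)$ give an element $s_*\rho\in\Pi$. By construction,
\begin{equation}
(\sigma s)_*(\rho\times[I])=s_*\rho .
\end{equation}

\stmt{RESULT 3.2} There is an exact sequence
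$$0\to\Z/2\to\Pi\to H_k(B)\to0$$
in which $(w,p)_*\rho$ maps to $f_*(p\cap[\rho])$. If $\lambda$ generates the subgroup $\Z/2$, then for every pair over $B$ and every $\rho$,
\begin{itemize}
\item[(i)] $(w,0)_*\rho=\langle w,[\rho]\rangle\lambda$,
\item[(ii)] $(s+s')_*\rho=s_*\rho+s'_*\rho$,
\item[(iii)] $(\theta c+f^*v\cup c,\ dc)_*\rho=0$.
\end{itemize}

To prove this we may suspend, by (3.2), and so assume $m>k$. The part of $E_m$ on which $p=0$ is $B\times K_n$. The group $\Omega_n(B\times K_n,B)$ is $\Z/2$, detected by the fundamental class of $K_n$. Let $\lambda_m\in\Pi_m$ be the image of its generator. Then (i) holds with $\lambda_m$ in place of $\lambda$. Since $\langle\sigma w,[\rho]\times[I]\rangle=\langle w,[\rho]\rangle$, suspension takes $\lambda_m$ to $\lambda_{m+1}$.

By Result 3.1, the triple $(B\times K_m,E_m,B)$ has an exact sequence
$$\Omega_{n+1}(B\times K_m,B)\to\Z/2\to\Pi_m\to\Omega_n(B\times K_m,B)\to0 .$$
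The second map takes the generator to $\lambda_m$. The first is $\rho'\mapsto\langle\alpha,[\rho']\rangle$, which is zero by (3.1). Hence $\lambda_m\ne0$. The last group is $\pi_{m+k}(B^\nu\wedge K_m)$, and the maps $\sigma$ on the spaces $K_m$ are structure maps for the Eilenberg--MacLane spectrum. The colimit of these groups is therefore $H_k(B^\nu)=H_k(B)$, and $p_*\rho$ corresponds to $f_*(p\cap[\rho])$. This gives the exact sequence.

For (ii), note that the fiber $F$ of $E_m\to B$ is $(m-1)$-connected. The inclusion $E_m\vee_BE_m\subset E_m\times_BE_m$ is $F\vee F\subset F\times F$ on homotopy fibers over $B$, so it is $(2m-1)$-connected. Since $n\le 2m-1$, the map
$$\Pi_m\oplus\Pi_m=\Omega_n(E_m\vee_BE_m,B)\to\Omega_n(E_m\times_BE_m,B)$$
is onto. On each summand $\mu_*$ equals the sum of the maps induced by the two projections, because zero is a unit. The same equality then holds on the target. Applying it to $(s,s')_*\rho$ gives (ii).

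For (iii), put $\hat c=c\cup\epsilon$ on $X\times I$. The pair $(\theta\hat c+f^*v\cup\hat c,\ d\hat c)$ is a homotopy over $B$, relative to $Y$, from the zero pair to the given one. This completes the proof of Result 3.2.

\subsection{Proof of Claim 1.2}

Since $\R/\Z$ is divisible, there is a homomorphism
$$h\colon\Pi\to\R/\Z,\qquad h(\lambda)=1/2.$$
Fix one. It will serve for all pairs and all dimensions.

Suppose $db=f^*v+a$. If $s=(w,p)$ is an $a$-pair, then $s^b=(w+b\cup p,\ p)$ is an $f^*v$-pair. Define
\begin{equation}
L_b(s)=h\bigl((s^b)_*\rho\bigr).
\end{equation}
The map $s\mapsto s^b$ preserves sums and fixes the pairs $(w,0)$. Also
$$(\theta c+a\cup c,\ dc)^b=(\theta c+f^*v\cup c,\ dc)+(d(b\cup c),\ 0).$$
Thus Result 3.2 gives all three conditions (2.5). For a Poincar\'e pair $H^{n+1}(X,Y)=0$, so $L_b$ corresponds to a $\theta$-function $Q_b$ twisted by $a$.

If $y\in Z^k(X)$, then $s^{b+y}=s^b+(y\cup p,0)$. Hence
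\begin{equation}
Q_{b+y}(p)=Q_b(p)+(1/2)\int y\cup p .
\end{equation}
So $b\mapsto Q_b$ is well defined on $W_a(X)$ and is $H^k(X)$-equivariant.

Conversely, suppose that a $\theta$-function $Q$ twisted by $a$ exists. For each cocycle $c$, equations (1.1) and (3.1) give $0=Q(dc)=(1/2)\int(f^*v+a)\cup c$. By duality $f^*v+a$ is a coboundary, so $W_a(X)$ is not empty. Two such functions differ by a homomorphism $H^m(X,Y)\to\R/\Z$, which has the form $(1/2)\int y\cup p$ for a unique $y\in H^k(X)$. The two sets are therefore both empty or both $H^k(X)$-torsors, and the equivariant map $b\mapsto Q_b$ is a bijection. This proves Claim 1.2. Since $u_{Sq^{k+1}}(p,q)=p\cup_{n-2k}q$, it also proves Claim 1.1.

By the exact sequence of Result 3.2, the choices of $h$ form a torsor over $H^k(B)$. Changing $h$ by $y\in H^k(B)$ replaces $Q_b$ by $Q_{b+f^*y}$.

\section{Naturality and Uniqueness}

\subsection{Functorial Properties}

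Definition (3.3) does not use duality. Let $g\colon(X',Y')\to(X,Y)$ be any simplicial map over $B$, and suppose $g_*\rho'=\rho$. Then
\begin{equation}
L_b(s)=L_{g^*b}(g^*s).
\end{equation}
If $g$ also preserves the fundamental cycles, this says $Q_b=Q_{g^*b}\circ g^*$.

For a weak equivalence $g$ of Poincar\'e pairs, $L'\mapsto L'\circ g^*$ is an equivariant map of torsors, and hence a bijection. Applying this to the map from $X$ to its singular complex identifies the $\theta$-functions of all triangulations. By (4.1), the identification respects $b\mapsto L_b$. Applying (4.1) to the two inclusions $X\to X\times I$ shows that the bijection is also unchanged when $f$ is moved by a homotopy and $b$ is carried along with it.

Next let $N$ be a codimension zero submanifold and subcomplex of a manifold $M$, and let $M_0=M-(N-\partial N)$. A relative cocycle $p$ on $(N,\partial N)$ extends by zero to a cocycle $\tilde p$ on $(M,M_0)$. The collapse classes of $M$ and $N$ have the same image in $\Omega_n(M,M_0)$. Two applications of (4.1) give
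$$Q_{b|N}(p)=Q_b(\tilde p).$$
Finally, give $(X,Y)\times(I,\partial I)$ the class $\rho\times[I]$ and the pulled back trivialization. Since $\sigma(s^b)=(\sigma s)^b$, equation (3.2) gives
$$Q_b^{X\times I}(\sigma p)=Q_b^X(p).$$
Apply these two formulas to a collar $\partial M\times I\subset M$. They show that the function of the induced trivialization on $\partial M$ is $p\mapsto Q_b(\widetilde{\sigma p})$. This is the boundary construction of [4], \S7.1, now in every degree. The first part of Claim 1.3 is proved.

\subsection{Uniqueness}

Take $B=BO$, $a=0$, and $\theta\ne0$. The Steenrod algebra acts freely on the Thom class of $MO$, [18], so $v_\theta\neq0$. Let $B'\to BO$ be the fibration that kills $v_\theta$. Then $H^k(BO)\to H^k(B')$ is an isomorphism. For $k\ge1$ this follows from the Serre exact sequence, because the fundamental class of the fiber transgresses to $v_\theta\ne0$. For $k=0$ we have $B'=BSO$.

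Two families as in Claim 1.3 differ by classes $\delta(M)\in H^k(M)$, defined whenever $v_\theta(M)=0$. These classes are compatible with codimension zero embeddings, and $\delta(M\times I)=\delta(M)$. Corners are rounded as usual.

Suppose that $g\colon M\to N$ is any map between such manifolds that pulls back the stable normal bundle of $N$ to that of $M$. For large $r$, the map $g$ is homotopic to an embedding of $M$ in the interior of $N\times I^r$. Its normal bundle is stably trivial and of large rank, hence trivial. A tubular neighborhood is a product of $M$ with a cube, and so
$$\delta(M)=g^*\delta(N).$$

The space $B'$ has finite type. Thickening a finite skeleton gives a compact manifold $N$ whose normal map lifts to a $(k+1)$-connected map $N\to B'$. Then $H^k(BO)\to H^k(N)$ is an isomorphism, so $\delta(N)=y(N)$ for a unique $y\in H^k(BO)$.

Now let $M$ be arbitrary, with $v_\theta(M)=0$, and let $M_k$ be a regular neighborhood of its $k$-skeleton. A lift $M_k\to B'$ of the normal map factors through $N$ up to homotopy. Hence $\delta(M_k)=y(M_k)$. Since $H^k(M)\to H^k(M_k)$ is injective, $\delta(M)=y(M)$.

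Every $y$ is realized by a change of $h$, and different classes $y$ give different bijections on $N$. This completes the proof of Claim 1.3. For $\theta=Sq^2$ the nonzero choice $y=v_1$ changes $Q(p)$ by $(1/2)\int p\cup_{n-2}p=2Q(p)$, and so changes its sign.

\section{An Explicit Formula}

\subsection{The Wu Cycles}

We return to values in $\Z/4$. Let $(X,Y)$ be a finite ordered simplicial pair, and let $\int$ denote evaluation on a relative $n$-cycle $z$. Totally order the simplices not in $Y$. Their duals $\tau^*$ form an ordered basis of $C^*(X,Y)$.

A bilinear form on $C^*(X,Y)$ has {\em degree $t$} if it is supported on pairs $(x,y)$ with $|x|+|y|=t$. For a form $\Psi$ put
$$T\Psi(x,y)=\Psi(y,x),\qquad D\Psi(x,y)=\Psi(dx,y)+\Psi(x,dy).$$
Then $DT=TD$ and $D^2=0$. Let $\Phi_t$ be the form of degree $t$ given by $\int x\cup_{t-n}y$. It vanishes for $t>2n$, and (1.3) gives
$$D\Phi_{t+1}=(1+T)\Phi_t .$$

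We define forms $R_t,P_t,\Psi_t$ of degree $t$ by descending recursion, starting with zero for $t>2n$. First put
\begin{equation}
R_t=\Phi_t+D\Psi_{t+1}.
\end{equation}
If $t$ is odd, put $P_t=0$. If $t=2(n-j)$, put
\begin{equation}
V_j=\sum_{\dim\tau=n-j}R_t(\tau^*,\tau^*)\,\tau,\qquad P_t(x,y)=\langle x,V_j\rangle\langle y,V_j\rangle .
\end{equation}
Finally, let $\Psi_t$ be the strictly upper triangular part of $R_t+P_t$. That is,
\begin{equation}
\Psi_t(\tau^*,\omega^*)=
\begin{cases}(R_t+P_t)(\tau^*,\omega^*)&\text{if }\tau<\omega,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\stmt{RESULT 5.1} Each $R_t$ is symmetric, and $R_t+P_t=(1+T)\Psi_t$. Each $V_j$ is a relative cycle, and $\langle x,V_j\rangle=\int Sq^jx$ for cocycles $x$. The coefficient of $\tau$ in $V_j$ depends only on the simplices containing $\tau$, with their orderings and their coefficients in $z$.

Assume the first two sentences in degrees above $t$. Then $DP_{t+1}=0$, so
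$$(1+T)R_t=D\bigl(\Phi_{t+1}+R_{t+1}+P_{t+1}\bigr)=D\bigl(D\Psi_{t+2}+P_{t+1}\bigr)=0.$$
Thus $R_t$ is symmetric. The form $R_t+P_t$ is symmetric with zero diagonal, so it equals $(1+T)\Psi_t$.

If $t=2(n-j)$, symmetry makes $x\mapsto R_t(x,x)$ additive. Therefore
\begin{equation}
R_t(x,x)=\langle x,V_j\rangle\qquad\text{for all }x\in C^{n-j}(X,Y).
\end{equation}
On cocycles $D\Psi_{t+1}$ vanishes, and (5.4) reads $\langle x,V_j\rangle=\int Sq^jx$. For $x=dc$ this is $\int dSq^jc=0$. So $V_j$ is a cycle, and the induction is complete.

The same induction shows that $R_t(\tau^*,\omega^*)$ and $\Psi_t(\tau^*,\omega^*)$ depend only on the simplices that contain $\tau$ or $\omega$. This is because $\Phi_t$ has that property, and $D$ replaces a simplex only by its cofaces. Taking $\omega=\tau$ proves the last assertion.

\subsection{The Quadratic Function}

For $x\in\Z/2$ let $[x]\in\{0,1\}\subset\Z/4$ be its lift, so that $[x+y]=[x]+[y]+2xy$. For $p\in Z^m(X,Y)$ define
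\begin{equation}
q(p)=[\langle p,V_k\rangle]+2\,\Psi_{2m}(p,p).
\end{equation}
For example, if $k=0$, this is the number, modulo 4, of simplices of $z$ on which $p$ is nonzero.

In general, for cocycles $p,p'$,
$$q(p+p')-q(p)-q(p')=2\bigl(P_{2m}+(1+T)\Psi_{2m}\bigr)(p,p')=2R_{2m}(p,p'),$$
and $R_{2m}(p,p')=\int p\cup_{n-2k}p'$. For a coboundary we have $\langle dc,V_k\rangle=0$, and
\begin{align*}
\Psi_{2m}(dc,dc)&=D\Psi_{2m}(c,dc)\\
&=\Phi_{2m-1}(c,dc)+R_{2m-1}(c,dc)\\
&=\Phi_{2m-1}(c,dc)+\Psi_{2m-1}(c,dc)+\Psi_{2m-1}(dc,c)\\
&=\Phi_{2m-1}(c,dc)+D\Psi_{2m-1}(c,c)\\
&=\Phi_{2m-1}(c,dc)+\Phi_{2m-2}(c,c)+R_{2m-2}(c,c).
\end{align*}
The first two terms of the last line add up to $\int Sq^{k+1}c$. The third is $\langle c,V_{k+1}\rangle$, by (5.4). So, with $\theta=Sq^{k+1}$, $q_\theta=q$ and $V_\theta=V_{k+1}$, we have proved
\begin{equation}
\begin{gathered}
q_\theta(p+p')=q_\theta(p)+q_\theta(p')+2\int u_\theta(p,p'),\\
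q_\theta(dc)=2\int\theta c+2\langle c,V_\theta\rangle .
\end{gathered}
\end{equation}

\subsection{Composite Operations and the Proof of Claim 1.4}

The construction applies to any cycle $z$, so it can be iterated. For a monomial $\theta\theta'$ with $\theta=Sq^j$, put $z'=V_\theta(z)$ and
$$V_{\theta\theta'}(z)=V_{\theta'}(z'),\qquad q^z_{\theta\theta'}(p)=q^z_\theta(\theta'p)+q^{z'}_{\theta'}(p).$$
We check (5.6) by induction. On $p=dc$ the two summands are
$$2\int\theta\theta'c+2\langle\theta'c,z'\rangle\quad\text{and}\quad 2\langle\theta'c,z'\rangle+2\langle c,V_{\theta'}(z')\rangle,$$
which have the required sum.

For $p+p'$, put $u'=u_{\theta'}(p,p')$ and expand $q^z_\theta\bigl((\theta'p+\theta'p')+du'\bigr)$ by (5.6). The result is $q_\theta^z(\theta'p)+q_\theta^z(\theta'p')$, plus twice the integral of the right side of (2.2), plus $2\langle u',z'\rangle$. This last term cancels the one that arises from $q^{z'}_{\theta'}(p+p')$.

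For a sum of monomials, add the functions and add the cycles. Thus (5.6) holds for every $\theta$, and the locality in Result 5.1 is preserved. Taking $c$ to be a cocycle gives $\langle c,V_\theta\rangle=\int\theta c$. Hence $V_\theta$ is dual to $v_\theta$ when $(X,Y)$ is a Poincar\'e pair.

A function $Q$ satisfies the first equation of (1.1) exactly when $Q-q_\theta$ is additive. This means that $Q-q_\theta=2\langle\,\cdot\,,e\rangle$ for a relative $m$-chain $e$, unique modulo boundaries. By (5.6), the second equation of (1.1), with $a=0$, then says $\partial e=V_\theta$. Claim 1.4 follows.

\section{The Classes That Have a Cochain Description}

In Claim 1.5, the implication (a)$\Rightarrow$(b) follows from Claim 1.2, with $\beta=u_\theta$ and $\gamma=\theta$. The operation $u_\theta$ is bilinear if $\theta$ is $Sq^{k+1}$ or the empty sum.

For (b)$\Rightarrow$(c), let $g\colon M'\to M$ have odd degree. After subdividing $M'$, we may take $g$ simplicial, and we may order the vertices of $M'$ so that $g$ preserves order. Then $g$ carries the mod 2 fundamental cycle of $M'$ to that of $M$. If $Q'$ solves (1.2) on $M'$, then $Q'\circ g^*$ solves (1.2) on $M$. This proves (c). The argument applies equally to any system of equations built from mod 2 integrals of natural operations.

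It remains to prove (c)$\Rightarrow$(a) and the converse in the bilinear case. Both are clear for $k=0$, since $H^1(BO)=\{0,v_1\}$. So put $j=k+1$ and assume $2\le j\le n$. Characteristic classes are evaluated on stable normal bundles.

\subsection{Test Manifolds}

\stmt{RESULT 6.1} Let $\xi,\xi'\in H^j(BO)$, with $\xi\not\equiv0$ and $\xi\not\equiv\xi'$. Then there is a compact smooth $n$-manifold $N$, homotopy equivalent to a complex of dimension at most $j$, with $\xi(N)\neq0$ and $\xi'(N)=0$.

There are closed connected $n$-manifolds $M_1,M_2$ and classes $y_i\in H_j(M_i)$ with $\langle\xi,y_1\rangle=1$ and $\langle\xi+\xi',y_2\rangle=1$. Among $(M_1,y_1)$, $(M_2,y_2)$ and $(M_1\# M_2,\ y_1+y_2)$ there is a pair $(M,y)$ with
$$\langle\xi,y\rangle=1,\qquad \langle\xi',y\rangle=0.$$
It suffices to find a subpolyhedron $Z\subset M$ of dimension $j$ such that $H_j(Z)=\Z/2$ and the generator maps to $y$. A regular neighborhood of $Z$ will then serve as $N$.

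If $j=n$, take $Z=M$. If $j=n-1$, represent $y$ by a hypersurface and join its components by tubes. If $j\le n-2$, represent $y$ by a map from a closed connected $j$-manifold $P$, using Thom's theorem [18]. Put the map in PL general position, [14], and let $Z$ be its image. The singular set has dimension at most $2j-n\le j-2$. So, in suitable triangulations, $P\to Z$ is a bijection on simplices of dimensions $j$ and $j-1$. It follows that $H_j(Z)=H_j(P)=\Z/2$, as required.

The stable normal bundle of the double $DN=\partial(N\times I)$ is pulled back from $N$, and $N$ is a retract of $DN$. Hence a characteristic class vanishes on $DN$ exactly when it vanishes on $N$.

\subsection{Maps of Odd Degree}

Let $H$ be the mod 2 Eilenberg--MacLane spectrum. By [18], $MO$ is a wedge of suspensions of $H$, and the Thom class $U\colon MO\to H$ has a section $s$. The composite
$$H\xrightarrow{\ s\ }MO\xrightarrow{\ \xi U\ }\Sigma^jH$$
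is a Steenrod operation, which we write as $\chi(\theta)$. We show that (c) forces $\xi\equiv0$ or $\xi\equiv v_\theta$. Suppose otherwise, and take $N$ as in Result 6.1, with $\xi'=v_\theta$.

Let $M\xi$ be the Thom spectrum of the fibration over $BO$ that kills $\xi$, and let $C$ be the cofiber of $M\xi\to MO$. By Result 3.1, $C$ is $(j-1)$-connected, and $\xi U$ factors through a map $C\to\Sigma^jH$ that is an isomorphism on $\pi_j$. By Lefschetz duality, $H_i(N,\partial N;\Z)=0$ for $i<n-j$. The Hurewicz theorem therefore gives an isomorphism $C_n(N,\partial N)\simeq H_{n-j}(N,\partial N)$, where the left side is homology with coefficients in the spectrum $C$. We obtain an exact sequence
\begin{equation}
M\xi_n(N,\partial N)\to MO_n(N,\partial N)\xrightarrow{(\xi U)_*}H_{n-j}(N,\partial N).
\end{equation}

The bordism class of the identity of $N$ satisfies $U_*[\mathrm{id}]=[N]$. Hence
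$$(\xi U)_*s_*[N]=\chi(\theta)_*U_*[\mathrm{id}]=(v_\theta U)_*[\mathrm{id}]=v_\theta(N)\cap[N]=0.$$
By (6.1), the class $s_*[N]$ comes from $M\xi_n(N,\partial N)$. The Pontrjagin--Thom construction, [11], represents it by a map $(N',\partial N')\to(N,\partial N)$ with $\xi(N')=0$. This map has odd degree, since $U_*s_*[N]=[N]$.

Doubling gives a map $DN'\to DN$ of odd degree between closed $n$-manifolds, with $\xi(DN')=0$ and $\xi(DN)\ne0$. This contradicts (c), and proves (c)$\Rightarrow$(a).

\subsection{The Quadratic Case}

We first recall why the only cohomology operations given by quadratic polynomials in a cocycle are the squares. Let $A$ be the cosimplicial vector space of linear functions on the simplices of $K_m$, where $m\geq1$. Its symmetric square $S^2A$ consists of the polynomial functions of degree at most two that vanish at $0$. The cohomology of $A$ is a single $\Z/2$, in degree $m$. By the Eilenberg--Zilber theorem, that of $A\otimes A$ is a single $\Z/2$, in degree $2m$, represented by $p\cup q$. The normalized complex of $A\otimes A$ vanishes above degree $2m$, and hence so does that of $S^2A$.

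There are exact sequences
$$0\to A\to S^2A\to\Lambda^2A\to0,\qquad 0\to\Lambda^2A\to A\otimes A\to S^2A\to0,$$
in which the injections are $x\mapsto x^2$ and $x\wedge y\mapsto x\otimes y+y\otimes x$. For $m\le i<2m$ they give injections
$$H^i(S^2A)\to H^{i+1}(\Lambda^2A)\simeq H^{i+1}(S^2A).$$
They also show that $H^{2m}(S^2A)$ is a quotient of $\Z/2$. The operation $Sq^{k+1}$ lies in $S^2A$, and its class on $K_m$ is nonzero when $k+1\le m$. Consequently $H^{m+k+1}(S^2A)$ is always generated by $Sq^{k+1}$.

Now suppose that $(\beta,\gamma)$ describes $\xi$, with $\beta$ bilinear. The sphere $\partial\Delta^{n+1}$ has $\xi=0$, so it carries a solution $Q$ of (1.2). Every $p\in Z^m(\Delta^{n+1})$ is a coboundary $dc$, and we put
$$\Gamma(p)=\langle d\gamma(c),\Delta^{n+1}\rangle .$$
Then $2\Gamma(p)=Q(p|\partial\Delta^{n+1})$, so $\Gamma(p)$ depends only on $p$. Regarded as a natural operation, $\Gamma$ satisfies
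$$\Gamma(dc)=d\gamma(c),\qquad \Gamma(p+q)+\Gamma(p)+\Gamma(q)=d\beta(p,q).$$
The first identity shows that $\Gamma$ is a normalized cocycle on $K_m$, and the second shows that it lies in $S^2A$. Therefore $\Gamma=\kappa Sq^{k+1}+d\eta$, for some $\kappa\in\Z/2$ and some normalized $\eta\in S^2A$ of degree $n$.

The operation $\gamma(c)+\kappa Sq^{k+1}c+\eta(dc)$ is a cocycle of positive degree on the contractible simplicial set $C^{m-1}(\Delta^\bullet)$. It is thus a coboundary, and it integrates to zero on closed manifolds. Similarly,
$$\beta(p,q)+\kappa\,p\cup_{n-2k}q+\eta(p+q)+\eta(p)+\eta(q)$$
is a cocycle in $A\otimes A$. It is cohomologous to $\kappa'p\cup q$, where $\kappa'=0$ unless $n=2m$. In the case $n=2m$ we have $\cup_{n-2k}=\cup$, and $Sq^{k+1}c=0$ for all $c\in C^{m-1}$.

In every case, then, adding $2\int\eta(p)$ to $Q(p)$ converts solutions of (1.2) bijectively into $\theta$-functions, for $\theta=(\kappa+\kappa')Sq^{k+1}$. By Claim 1.2, a closed $n$-manifold has $\xi=0$ exactly when it has $v_\theta=0$. Result 6.1 and doubling now show that $\xi\equiv0$ or $\xi\equiv v_\theta$. This completes the proof of Claim 1.5.

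\section{Some Applications}

\subsection{Pin$^+$ Structures}

The obstruction to a Pin$^+$ structure is the tangential class $w_2=v_2+v_1^2$. The only Steenrod operations of degree two are $0$ and $Sq^2$. On $\R P^2\times S^{n-2}$ we have $w_2\neq0$ and $v_2=0$. By Claim 1.5, $w_2$ has no cochain description in any dimension $n\ge2$. For $n=2$, the failure of (c) is visible in the collapse map from the Klein bottle $\R P^2\#\R P^2$ to $\R P^2$.

\subsection{Arbitrary Classes, with Auxiliary Cocycles}

The ring $H^*(BO)$ is polynomial on the Wu classes. Represent each $v_i$ by a cocycle, and represent any other class by a fixed cup product polynomial $P$ in these cocycles. On a compact smooth manifold $M$, choose for each $i$ a cocycle $a_i$ and an $Sq^i$-function $Q_i$ twisted by $a_i$. By Claim 1.2, such choices exist. Moreover, $Q_i$ determines a cochain $b_i$ with $db_i=f^*v_i+a_i$, up to a coboundary.

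If $x_i,y_i$ are cocycles and $dc_i=x_i+y_i$, then
$$d\sum_{i=1}^r x_1\cdots x_{i-1}\,c_i\,y_{i+1}\cdots y_r=x_1\cdots x_r+y_1\cdots y_r .$$
The sum changes by a coboundary if any $c_i$ does. Applied to the monomials of $P$, this gives a cochain with coboundary $f^*P(v)+P(a)$, well defined up to a coboundary. Adding it to a trivialization proves the following.

\stmt{RESULT 7.1} Given the pairs $(a_i,Q_i)$, equivalence classes of trivializations of $P(v_1,v_2,\dots)$ on $M$ correspond to cochains $b$ with $db=P(a_1,a_2,\dots)$, modulo coboundaries. For a class of degree $k+1$ of the form $v_{k+1}+P(v_1,\dots,v_k)$, they correspond to $Sq^{k+1}$-functions twisted by $P(a_1,\dots,a_k)$.

In particular, once $(a_1,Q_1)$ is chosen, Pin$^+$ structures on $M$ correspond to functions $Q\colon Z^{n-1}(M,\partial M)\to\Z/4$ with
$$Q(p+q)=Q(p)+Q(q)+2\int p\cup_{n-2}q,\qquad Q(dc)=2\int\bigl(Sq^2c+a_1\cup a_1\cup c\bigr).$$
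By \S7.1, the auxiliary cocycle cannot be eliminated.

\section*{References}

\noindent 1. W. Browder, The Kervaire invariant of framed manifolds and its generalization, Ann. of Math. 90 (1969), 157--186.

\noindent 2. E. H. Brown, Jr., Generalizations of the Kervaire invariant, Ann. of Math. 95 (1972), 368--383.

\noindent 3. E. H. Brown, Jr. and F. P. Peterson, Relations among characteristic classes I, Topology 3, suppl. 1 (1964), 39--52.

\noindent 4. G. Brumfiel and J. Morgan, Quadratic functions of cocycles and Pin structures, arXiv:1808.10484.

\noindent 5. D. S. Freed, Pions and generalized cohomology, arXiv:hep-th/0607134.

\noindent 6. D. Gaiotto and A. Kapustin, Spin TQFTs and fermionic phases of matter, arXiv:1505.05856.

\noindent 7. S. Halperin and D. Toledo, Stiefel--Whitney homology classes, Ann. of Math. 96 (1972), 511--525.

\noindent 8. R. M. Hardt and C. G. McCrory, Steenrod operations in subanalytic homology, Compositio Math. 39 (1979), 333--371.

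\noindent 9. R. Kobayashi, Pin TQFT and Grassmann integral, arXiv:1905.05902.

\noindent 10. R. Kobayashi, Lattice construction of exotic invertible topological phases, arXiv:2106.10703.

\noindent 11. R. Lashof, Poincar\'e duality and cobordism, Trans. Amer. Math. Soc. 109 (1963), 257--277.

\noindent 12. S. Monnier, Topological field theories on manifolds with Wu structures, arXiv:1607.01396.

\noindent 13. A. Ranicki, The algebraic theory of surgery I, II, Proc. London Math. Soc. 40 (1980), 87--283.

\noindent 14. C. P. Rourke and B. J. Sanderson, Introduction to Piecewise-Linear Topology, Springer, 1972, Chapter 5.

\noindent 15. M. Spivak, Spaces satisfying Poincar\'e duality, Topology 6 (1967), 77--101.

\noindent 16. N. E. Steenrod, Products of cocycles and extensions of mappings, Ann. of Math. 48 (1947), 290--320.

\noindent 17. S. Tata, Geometrically interpreting higher cup products, and application to combinatorial Pin structures, arXiv:2008.10170.

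\noindent 18. R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, Comment. Math. Helv. 28 (1954), 17--86.

\noindent 19. M. Weiss, Surgery and the generalized Kervaire invariant I, Proc. London Math. Soc. 51 (1985), 146--192.

\end{document}
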